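\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Clifford's theorem on a graph]{A short proof of Clifford's theorem
for squarefree modules supported on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Clifford theorem of Fl{\o}ystad and Lohne for
cycle systems and squarefree modules on a two-connected graph. We order the
vertices, count sections once forwards and once backwards, and add the two
counts.
\end{abstract}

\maketitle

\section{Introduction}

Squarefree modules over a polynomial ring $S=k[x_1,\dots,x_n]$ were defined
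by K.\ Yanagawa \cite{Ya}. G.\ Fl{\o}ystad and H.\ Lohne \cite{FL} showed
that Cohen--Macaulay squarefree modules supported on a graph behave much like
line bundles on a curve. Their principal result is Clifford's theorem: a
special, effective and locally indecomposable module $M$ on a two-connected
graph satisfies
\[ \deg(M)+2\ \geq\ 2\,l(M), \]
where $l(M)$ is the dimension of the space of global sections. They derive it
from a version for vector spaces of cycles. That version is proved together
with two auxiliary inequalities, by a simultaneous induction on the number of
edges and the number of decomposable vertices, with a case analysis of blocks
and cut components.

In this paper we prove both versions by a direct dimension count
(Theorems \ref{Cliff} and \ref{CliffMod}). Order the vertices so that all but
two of them have both an earlier and a later neighbour. Passing through the
vertices forwards, we bound the dimension of the global sections by a sum of
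dimensions of local spaces $U_v^+$. Passing backwards, we get a second bound
from local spaces $U_v^-$. At each vertex these two spaces meet in zero. At a
vertex with neighbours on both sides, indecomposability says that they do not
span all the local sections. The sum of the two bounds is Clifford's
inequality.

The argument works over any field, and it does not use that the module is
special or effective, or that the sections are cycles. The two auxiliary
inequalities are no longer needed, but they follow from the same count
(Proposition \ref{Aux}). No result of \cite{FL} is assumed. We do not treat
its results on Riemann--Roch, the Jacobian and gonality.

The ordering we use is the $st$-numbering of A.\ Lempel, S.\ Even and
I.\ Cederbaum \cite{LEC}; see also \cite{ET}. Filtering sections by their
vanishing on successive vertices or components is also a standard device. It
appears in the work of V.\ Guillemin and C.\ Zara \cite{GZ} on equivariant
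cohomology of graphs, and in that of K.\ Christ \cite{Ch} on semistable curves.
Our contribution is to run this filtration in both directions along an
$st$-numbering, a combination we have not found in the literature. Clifford
inequalities for reducible curves are proved by other arguments in
\cite{Ca}, \cite{FT} and \cite{Ch}. The last is the closest to our setting,
and we compare with it in Remark \ref{Curves}.

\medskip
Section \ref{Prelim} recalls how to order the vertices of a graph, and
translates squarefree modules into linear algebra. In Section \ref{Cl} we
state the versions of Clifford's theorem and prove them. The proof for cycle
systems consists of Lemmas \ref{Order} and \ref{Count} alone.

\section{Preliminaries}\label{Prelim}

Throughout, $k$ is a field and $G=(V,E)$ is a finite, simple, connected graph
with at least one edge. We write $E_v$ for the set of edges at a vertex $v$.
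The graph is \emph{two-connected} if it has at least three vertices and $G-v$
is connected for every $v$.

\subsection{Ordering the vertices}

Call a nonempty set $T\subseteq V$ a \emph{set of poles} if, for every vertex
$v$, each component of $G-v$ meets $T$. In a two-connected graph any two
distinct vertices form a set of poles. In that case the following lemma is the
existence of an $st$-numbering \cite{LEC}. The proof is the usual insertion of
ears.

\begin{lemma}\label{Order}
If $T$ is a set of poles, then $V$ has a linear order in which every vertex
outside $T$ has both an earlier and a later neighbour.
\end{lemma}

\begin{proof}
Let $W\supseteq T$ be a maximal set of vertices admitting an order in which
each vertex of $W\setminus T$ has an earlier and a later neighbour in $W$.
(The set $T$ itself admits one.) Suppose $W\neq V$, and let $C$ be a component
of $G-W$. As $G$ is connected, $C$ has a neighbour $a\in W$. It has another
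one, $b\in W$, since otherwise $C$ would be a component of $G-a$ missing $T$.
We may assume $a<b$. Take a path $a,c_1,\dots,c_m,b$ with $m\geq 1$ and all
$c_i$ in $C$. Inserting $c_1,\dots,c_m$, in this order, immediately after $a$
contradicts the maximality of $W$.
\end{proof}

\subsection{Indecomposable subspaces}

Let $B$ be a finite set and $U\subseteq k^B$ a subspace. For $A\subseteq B$,
let $U(A)$ consist of the vectors in $U$ vanishing outside $A$. If $B$ is the
disjoint union of $A$ and $A'$, then $U(A)\cap U(A')=0$, so
\begin{equation}\label{Split}
\dim U(A)+\dim U(A')\ \leq\ \dim U .
\end{equation}
The space $U$ is \emph{decomposable} if $U=U(A)\oplus U(A')$ for some such
partition with $A$ and $A'$ nonempty. Thus for indecomposable $U$, the
inequality \eqref{Split} is strict whenever both parts are nonempty. Allowing
partitions with more parts, as in \cite{FL}, gives the same notion, since the
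parts can be grouped into two.

\subsection{Squarefree modules}

Let $V=\{1,\dots,n\}$. A finitely generated $\mathbf N^n$-graded $S$-module
$M$ is \emph{squarefree} if multiplication by $x_i$ is bijective on
$M_{\mathbf a}\to M_{\mathbf a+\mathbf e_i}$ whenever $a_i>0$. For
$\sigma\subseteq V$, let $M_\sigma$ be the piece of degree
$\sum_{i\in\sigma}\mathbf e_i$. We consider Cohen--Macaulay (CM) squarefree
modules which are \emph{supported on $G$} and \emph{locally of rank $1$}. This
means that $M_\sigma=0$ unless $\sigma$ is empty, a vertex or an edge, and that
$\dim_k M_e=1$ for each edge $e$. Such a module has Krull dimension two.
Following \cite{FL}, put
\[ l(M)=\dim_k M_\emptyset,\qquad \deg(M)=\sum_{v\in V}(\dim_k M_v-1). \]
The module is \emph{locally indecomposable} if for each vertex $v$ the
submodule $M_{\geq v}=\bigoplus_{a_v\geq 1}M_{\mathbf a}$ is indecomposable.

Choose a generator of each $M_e$. Multiplication then gives linear maps
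$M_\emptyset\to k^E$ and $M_v\to k^{E_v}$. Denote their images by $\Gamma$ and
$U_v$. Since $x_vx_wm=x_w(x_vm)$, restriction to $E_v$ maps $\Gamma$ into $U_v$.

\begin{lemma}\label{Dict}
The maps $M_\emptyset\to k^E$ and $M_v\to k^{E_v}$ are injective. If
$M_{\geq v}$ is indecomposable, then so is $U_v$.
\end{lemma}

\begin{proof}
An element $m$ in the kernel of the first map is killed by all $x_ix_j$ with
$i\neq j$. An element $m$ in the kernel of the second is killed by all $x_j$
with $j\neq v$. In either case $Sm$ has Krull dimension at most one. All
associated primes of the CM module $M$ have dimension two
\cite[Theorem 2.1.2]{BH}, so $m=0$.

Identify $M_v$ with $U_v$, and suppose $U_v=U_v(A)\oplus U_v(A')$ for a
partition of $E_v$ into nonempty parts. Put
\[ N_A=k[x_v]\,U_v(A)\ \oplus\bigoplus_{e=vw\in A}k[x_v,x_w]\,M_e, \]
and define $N_{A'}$ in the same way. These are submodules, because $x_w$ kills
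$U_v(A)$ when $w\neq v$ and $vw\notin A$, and likewise for $A'$. Both are
nonzero, and since $M$ is squarefree, $M_{\geq v}=N_A\oplus N_{A'}$.
\end{proof}

Orient the edges, and let $Z_1(G)\subseteq k^E$ be the space of cycles. Its
elements are the vectors whose signed sum over $E_v$ is zero for every $v$. By
\cite[Theorem 5.7.3]{BH}, the canonical module $\omega$ of the
Stanley--Reisner ring $k[G]$ is the kernel of the boundary map
\[ \bigoplus_{vw\in E}k[x_v,x_w]\longrightarrow\bigoplus_{v\in V}k[x_v]. \]
So $\omega_\emptyset=Z_1(G)$, and $\omega_e=k$ for each edge. The
\emph{special effective} modules of \cite{FL} are the indecomposable squarefree
CM modules $M\subseteq\omega$ which contain a copy of $k[G]$. In particular
they are supported on $G$ and locally of rank $1$.

\section{Clifford's theorem}\label{Cl}

\subsection{Definitions}

For a subspace $\Gamma\subseteq k^E$, let $\Gamma_v$ be its image under
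restriction to $E_v$. A \emph{linear system} on $G$ is a subspace
$\Gamma\subseteq k^E$ together with subspaces $U_v$ such that
\[ \Gamma_v\subseteq U_v\subseteq k^{E_v}\qquad(v\in V). \]
We denote it simply by $\Gamma$. Its \emph{degree} is
\[ d(\Gamma)=\sum_{v\in V}(\dim U_v-1). \]
Let $Q$ be the set of vertices $v$ for which $U_v$ is decomposable, and put
$q(\Gamma)=|Q|$. The system is \emph{locally indecomposable} if $Q$ is empty.

A \emph{cycle system} is a subspace $\Gamma\subseteq Z_1(G)$, regarded as a
linear system with $U_v=\Gamma_v$. For cycle systems the notions above are
those of \cite[Section 6]{FL}. A cycle system has \emph{support $G$} if no
coordinate of $k^E$ vanishes identically on it.

Suppose $G$ has a cut point. A \emph{leaf block} is a block containing exactly
one cut point of $G$. It is \emph{regular} if none of its other vertices is in
$Q$, and $l_{reg}(\Gamma)$ denotes the number of regular leaf blocks.

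\subsection{Versions of Clifford's theorem}

For cycle systems with support $G$, the first version is
\cite[Theorem 6.3]{FL}.

\begin{theorem}[Clifford's theorem]\label{Cliff}
Every locally indecomposable linear system $\Gamma$ on a two-connected graph
satisfies
\[ d(\Gamma)+2\ \geq\ 2\dim\Gamma . \]
\end{theorem}

For special effective modules, the second version is \cite[Theorem 6.8]{FL}.

\begin{theorem}[Clifford's theorem for modules]\label{CliffMod}
Let $M$ be a squarefree CM module, locally of rank $1$, supported on a
two-connected graph. If $M$ is locally indecomposable, then
\[ \deg(M)+2\ \geq\ 2\,l(M). \]
\end{theorem}

\begin{proof}
By Lemma \ref{Dict}, the images of $M_\emptyset$ and the $M_v$ form a locally
indecomposable linear system of dimension $l(M)$ and degree $\deg(M)$. Apply
Theorem \ref{Cliff}.
\end{proof}

For small valency the local hypothesis can be dropped, as observed in
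\cite[Corollaries 6.5 and 6.9]{FL}.

\begin{corollary}
Let $G$ be two-connected with all valencies at most three. Then
$d(\Gamma)+2\geq 2\dim\Gamma$ for every cycle system $\Gamma$ with support $G$,
and $\deg(M)+2\geq 2\,l(M)$ for every special effective module $M$.
\end{corollary}

\begin{proof}
In a partition of $E_v$ into two nonempty parts, one part is a single edge $e$.
Some vector in $\Gamma_v$ is nonzero at $e$. If $\Gamma_v$ decomposed along the
partition, it would therefore contain the unit vector at $e$, whose signed sum
is not zero. So Theorem \ref{Cliff} applies to $\Gamma$.

For the module, $\Gamma=M_\emptyset\subseteq Z_1(G)$ is a cycle system. It has
support $G$, since the generator of $k[G]$ is not killed by $x_vx_w$ for any
edge $vw$. As $\Gamma_v$ lies in the image of $M_v$, we have
$\deg(M)\geq d(\Gamma)$, and the first statement gives the second.
\end{proof}

The next statement contains the two auxiliary inequalities
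\cite[Propositions 6.6 and 6.7]{FL}. It is not used in the proof of the
theorems.

\begin{proposition}\label{Aux}
Let $\Gamma$ be a linear system on $G$.
\begin{itemize}
\item[1.] If $G$ has a cut point, then
$d(\Gamma)+q(\Gamma)+l_{reg}(\Gamma)\geq 2\dim\Gamma$.
\item[2.] If $G$ is two-connected and $q(\Gamma)\geq 1$, then
$d(\Gamma)+q(\Gamma)\geq 2\dim\Gamma$.
\end{itemize}
\end{proposition}

\subsection{The proofs}

Everything follows from one count.

\begin{lemma}\label{Count}
If $\Gamma$ is a linear system on $G$ and $T$ is a set of poles, then
\[ 2\dim\Gamma\ \leq\ d(\Gamma)+|T\cup Q| . \]
\end{lemma}

\begin{proof}
Order the vertices $v_1<\dots<v_n$ as in Lemma \ref{Order}. Partition $E_v$
into the set $E_v^+$ of edges to later vertices and the set $E_v^-$ of edges to
earlier vertices. Put $U_v^+=U_v(E_v^+)$ and $U_v^-=U_v(E_v^-)$.

Let $\Gamma^i$ consist of the vectors in $\Gamma$ which vanish on every edge
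meeting $\{v_1,\dots,v_i\}$, so that
\[ \Gamma=\Gamma^0\supseteq\Gamma^1\supseteq\dots\supseteq\Gamma^n=0 . \]
A vector in $\Gamma^{i-1}$ vanishes on $E_{v_i}^-$. Hence restriction to
$E_{v_i}$ maps $\Gamma^{i-1}$ into $U_{v_i}^+$, and the kernel is $\Gamma^i$.
This gives the first of the inequalities
\begin{equation}\label{Two}
\dim\Gamma\leq\sum_{v\in V}\dim U_v^+,\qquad
\dim\Gamma\leq\sum_{v\in V}\dim U_v^- ,
\end{equation}
and reversing the order gives the second.

By \eqref{Split} we have $\dim U_v^++\dim U_v^-\leq\dim U_v$ for every $v$. If
$v\notin T\cup Q$ this is strict, because $E_v^+$ and $E_v^-$ are nonempty and
$U_v$ is indecomposable. Adding the inequalities \eqref{Two}, we get
\[ 2\dim\Gamma\ \leq\ \sum_{v\in V}(\dim U_v-1)+|T\cup Q| . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cliff}]
Here $Q$ is empty. Apply Lemma \ref{Count} with $T$ any set of two vertices.
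\end{proof}

\begin{example}
Take $G=K_4$ and $\Gamma=Z_1(G)$, so $\dim\Gamma=3$ and each $U_v$ has
dimension two. Along any order of the vertices, the spaces $U_v^+$ have
dimensions $2,1,0,0$ and the spaces $U_v^-$ have dimensions $0,0,1,2$. Both
bounds in \eqref{Two} are attained, and $d(\Gamma)+2=6=2\dim\Gamma$.
\end{example}

\begin{proof}[Proof of Proposition \ref{Aux}]
1. Form $T$ by choosing in each leaf block one vertex which is not a cut point,
taking it in $Q$ if the block is not regular. Then $|T|\geq 2$ and
$|T\cup Q|=q(\Gamma)+l_{reg}(\Gamma)$. If $v$ is not a cut point, then $G-v$ is
connected and meets $T$. If $v$ is a cut point, then each branch of the block
tree at $v$ contains a leaf block, so each component of $G-v$ meets $T$. Thus
$T$ is a set of poles, and Lemma \ref{Count} applies.

2. We split a vertex, as is done in \cite{FL}. Let $p\in Q$, with
$U_p=U_p(A)\oplus U_p(A')$ and $A,A'$ nonempty. Form $G'$ by replacing $p$ by
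two vertices $s$ and $t$, incident to the edges in $A$ and $A'$ respectively.
Since $G-p$ is connected, so are $G'$, $G'-s$ and $G'-t$. For any other vertex
$v$, identifying $s$ and $t$ in $G'-v$ gives the connected graph $G-v$, so each
component of $G'-v$ contains $s$ or $t$. Hence $T=\{s,t\}$ is a set of poles of
$G'$.

With $U_s=U_p(A)$, $U_t=U_p(A')$ and the other $U_v$ unchanged, $\Gamma$ is a
linear system on $G'$ of degree $d(\Gamma)-1$. It has $q(\Gamma)-1$
decomposable vertices outside $T$. Lemma \ref{Count} gives
$2\dim\Gamma\leq(d(\Gamma)-1)+2+(q(\Gamma)-1)$, as required.
\end{proof}

\begin{remark}\label{Curves}
Let $X$ be a nodal curve over an algebraically closed field, with smooth
rational components and two-connected dual graph $G$. Let $L$ be a line bundle
whose degree $d_v$ on the component $X_v$ satisfies
$0\leq d_v\leq |E_v|-2$. Evaluation at the nodes embeds $H^0(X,L)$ in $k^E$,
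and embeds $H^0(X_v,L|_{X_v})$ as a subspace $U_v\subseteq k^{E_v}$ of dimension
$d_v+1$. For a partition of $E_v$ into parts of sizes $a,b\geq 1$, the left
side of \eqref{Split} is
\[ \max(0,d_v+1-a)+\max(0,d_v+1-b)\ \leq\ d_v , \]
so $U_v$ is indecomposable. Theorem \ref{Cliff} then gives
$\deg L+2\geq 2h^0(X,L)$. This is a special case of Christ's inequality
\cite[Corollary 1.2]{Ch}, which allows components of any genus and needs only
that $X$ be connected and semistable without separating nodes. On the other
hand, Theorem \ref{Cliff} allows arbitrary indecomposable subspaces $U_v$, and
not only those that come from line bundles on $\mathbb P^1$.
\end{remark}

\end{document}
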